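\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}

\title{Matching for Tanaka-Ito $\alpha$-continued fractions\\ from a single orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carminati, Langeveld and Steiner gave three characterizations of the bifurcation set of Tanaka-Ito $\alpha$-continued fractions, and proved that almost every parameter lies in a matching interval of index $-2$, $0$ or~$2$.
We give a short proof of both theorems.
It rests on one expanding map~$H$, which does not depend on the parameter: a number $\alpha\ge\frac{\sqrt5-1}{2}$ is a bifurcation parameter exactly when it is the smallest point of its own $H$-orbit.
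All the orbits occurring in the three characterizations can be written down from this one.
As a by-product, we determine the isolated bifurcation parameters and find infinite chains of adjacent matching intervals.
\end{abstract}

\section{Introduction}
The regular and the nearest integer continued fraction belong to a one-parameter family of algorithms due to Tanaka and Ito~\cite{TI}.
For $\alpha\in[0,1]$, the algorithm is generated on $[\alpha-1,\alpha]$ by
\[
T_\alpha(x)=\frac1x-\Big\lfloor \frac1x+1-\alpha\Big\rfloor\quad (x\ne0),\qquad T_\alpha(0)=0 .
\]
In particular, $T_1$ is the Gauss map.
Replacing $1/x$ by $1/|x|$ or by $-1/x$ leads to families studied by Nakada~\cite{N} and by Katok and Ugarcovici~\cite{KU}.
In all three families the orbits of the two endpoints usually merge.
This is called \emph{matching}, and since the work of Nakada and Natsui~\cite{NN} it has been a main tool for studying how the entropy varies with~$\alpha$.
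We use the definition of~\cite{CLS}.

\begin{definition}[Matching]\label{d:matching}
A \emph{matching interval} with \emph{exponents} $M,N\ge1$ is a non-empty open interval $J\subset[0,1]$ which is maximal subject to
\begin{align*}
T_\alpha^M(\alpha-1)&=T_\alpha^N(\alpha) &&\text{for all }\alpha\in J,\\
T_\alpha^{M-1}(\alpha-1)&\ne T_\alpha^{N-1}(\alpha) &&\text{for almost all }\alpha\in J.
\end{align*}
Its \emph{index} is $M-N$.
The \emph{bifurcation set} $\EE$ consists of the points of $[0,1]$ lying in no matching interval.
\end{definition}

\subsection{The bifurcation set: known results and a new description}
Put $g=\frac{\sqrt5-1}{2}$, so that $g^2=1-g$.
The family is essentially symmetric under $\alpha\mapsto1-\alpha$, and the range $[1-g,g]$ was treated in~\cite{TI}.
The difficulty therefore lies in $[g,1]$.
We shall reprove the following results of Carminati, Langeveld and Steiner \cite[Theorems~1.3 and~1.4]{CLS}.

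\begin{theorem}\label{t:char}
For $\alpha\in[g,1]$, each of the following is equivalent to $\alpha\in\EE$.
\begin{enumerate}[label=\upshape(\Alph*)]
\item $T_\alpha^n(\alpha-1)\le\frac1{1+\alpha}$ and $T_\alpha^n(\frac1\alpha-1)\le\frac1{1+\alpha}$ for all $n\ge1$.
\item $T_g^n(\alpha-1)\ge\alpha-1$ and $T_g^n(\frac1\alpha-1)\ge\alpha-1$ for all $n\ge1$.
\item $T_1^n(\alpha)\notin(\frac1{1+\alpha},\alpha)$ for all $n\ge2$, and $T_1^n(\alpha)\notin(1-\alpha,\frac\alpha{1+\alpha})$ for all $n\ge2$ such that $P_n$ is odd, where
\[
P_n=\min\{k\ge0:\ T_1^{n-k}(\alpha)\le1-\alpha\ \text{ or }\ T_1^{n-k-1}(\alpha)\ge\alpha\}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:ae}
The set $\EE$ has Lebesgue measure zero.
A matching interval has index $0$ or $-2$ if it meets $[\frac12,1]$, and index $0$ or $2$ if it meets $[0,\frac12]$.
\end{theorem}

Our proof goes through a fourth description of~$\EE$.
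Let $\|x\|$ be the distance from $x$ to the nearest integer, and agree that $1/0=0$.
For $t\in[g,1]$, set
\[
u(t)=\Big\|\frac1{1-t}\Big\|,\qquad H(t)=\max\Big\{1-u(t),\ \frac{u(t)}{1-u(t)}\Big\}.
\]

\begin{theorem}\label{t:H}
The set $\EE\cap[g,1]$ is equal to
\[
\KK=\{\alpha\in[g,1]:\ H^k(\alpha)\ge\alpha\ \text{ for all }k\ge1\}.
\]
\end{theorem}

The three theorems are proved in Section~\ref{s:proof}.
The only result we import is that almost every orbit of the Gauss map is dense in $[0,1]$, a consequence of its ergodicity \cite[Chapter~3]{EW}.
Section~\ref{s:isolated}, which is not needed for these proofs, answers a question of~\cite{CLS} about isolated points.

\subsection{The earlier proof and other families with matching}
The only earlier proof of Theorems~\ref{t:char} and~\ref{t:ae} known to us is the one in~\cite{CLS}; see also \cite[Chapter~3]{L}.
It follows the two endpoint orbits through a diagram of algebraic relations.
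To reach~(C), it adds the Gauss orbit as a third coordinate, passes to a diagram with four states, and keeps a counter which synchronizes the orbits and exchanges their roles \cite[Lemmas~2.7--2.10]{CLS}.
Here each of (A), (B), (C) is compared directly with the $H$-orbit of~$\alpha$, and the argument for~(C) becomes a table with four rows.
We also avoid locating the endpoints of the matching intervals, because the inequality $|H'|>1$ keeps these intervals away from~$\KK$.

Several ingredients are not new.
The one-step identities behind Lemma~\ref{l:step} occur in \cite[Lemma~2.1]{CLS} and in~\cite{NS}.
Lemma~\ref{l:unique} is a variant of \cite[Lemma~1.2]{CLS}, and the continuity argument in Proposition~\ref{p:match} follows the idea of \cite[Lemma~2.5]{CLS}.
Theorem~\ref{t:H} is modelled on the formula $\{\alpha: T_1^k(\alpha)\ge\alpha\text{ for all }k\}$ for the bifurcation set of Nakada's family~\cite{BCIT}.
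For some piecewise affine families, matching was reduced to one orbit of a fixed map in \cite{BCMP,DK}.
What we add is the map~$H$, which does this for the Tanaka-Ito family.

\section{Characterizations of the bifurcation set}\label{s:proof}
We have $H=1-u$ where $u\le g^2$, and $H=\frac u{1-u}$ where $u>g^2$.
Put $\ell(t)=1$ in the first case and $\ell(t)=2$ in the second.
The map $H$ sends $[g,1]$ into itself, fixes $g$ and~$1$, is continuous on $[g,1)$, and has countable fibres.
If $g<H(t)<1$, then $u(t)\notin\{0,g^2,\frac12\}$, and therefore
\begin{equation}\label{e:exp}
\text{near $t$, \ $\ell$ is constant, \ $H$ is smooth \ and \ $|H'|\ge|u'|>1$.}
\end{equation}

For $0<\alpha\le 1$, the point $T_\alpha(x)$ is the representative of $1/x$ modulo~$1$ in $[\alpha-1,\alpha)$.
The proof is built on the congruence
\begin{equation}\label{e:cong}
\frac1w\equiv\frac1{1-t}\pmod 1\qquad\text{for } w\in\Big\{1-t,\ \frac1t-1\Big\}.
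\end{equation}
For either choice of~$w$, we call the unordered pair $\{t-1,w\}$ a \emph{$t$-pair}.
The next lemma says that $T_\alpha$ either takes a $t$-pair to an $H(t)$-pair in $\ell(t)$ steps, or merges its two orbits.

\begin{lemma}\label{l:step}
Let $g\le\alpha\le t\le1$, $u=u(t)$ and $s=H(t)$.
Under $T_\alpha$, a $t$-pair goes
\begin{enumerate}[label=\upshape(\roman*)]
\item to $\{s-1,1-s\}$, if $s\ge\alpha$ and $\ell(t)=1$;
\item to $\{\frac1{1+s},\frac s{1+s}\}$ and then to $\{s-1,\frac1s-1\}$, if $s\ge\alpha$ and $\ell(t)=2$;
\item to $\{1-u,u\}$, if $s<\alpha$. In this case $1-u>\frac1{1+\alpha}$ and
\[
T_\alpha(1-u)=\tfrac u{1-u}\ne u,\qquad T_\alpha^2(1-u)=T_\alpha(u).
\]
\end{enumerate}
All the numbers listed in {\upshape(i)} and {\upshape(ii)} lie in $[s-1,\frac1{1+s}]$.
\end{lemma}

\begin{proof}
By~\eqref{e:cong}, the image of the pair consists of the representatives of $u$ and~$-u$.
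The first is~$u$.
The second is $-u$ if $1-u\ge\alpha$, and $1-u$ otherwise.
This gives~(i), where $s=1-u$.

In (ii) we have $1-u<g\le\alpha$ and $u=\frac s{1+s}$, which gives the first pair.
Its reciprocals $1+s$ and $1+\frac1s$ are represented by $s-1\in[\alpha-1,0]$ and $\frac1s-1\in[0,g)$.

In (iii), both $1-u$ and $\frac u{1-u}$ are less than~$\alpha$; in particular $u>0$.
The claims follow from $\frac1{1-u}=1+\frac u{1-u}$ and $\frac{1-u}u=\frac1u-1$.

Finally, $1-s\le\frac1s-1\le\frac1{1+s}$ because $g\le s\le 1$.
\end{proof}

Given $\alpha\in[g,1]$, we write
\[
x_n=T_\alpha^n(\alpha-1),\quad y_n=T_\alpha^n(\tfrac1\alpha-1),\quad t_k=H^k(\alpha),\quad n_k=\sum_{0\le j<k}\ell(t_j).
\]
Let $\kappa$ be the first $k$ with $t_k<\alpha$, so that $\kappa=\infty$ exactly when $\alpha\in\KK$.
Since $\{x_0,y_0\}$ is a $t_0$-pair, induction shows that $\{x_{n_k},y_{n_k}\}$ is a $t_k$-pair for every $k<\kappa$, reached through cases (i) and~(ii) only.
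If $\kappa<\infty$, then case~(iii) comes next:
\begin{equation}\label{e:m}
\{x_m,y_m\}=\{1-u,u\},\qquad\text{where } m=n_{\kappa-1}+1,\quad u=u(t_{\kappa-1}).
\end{equation}

\begin{lemma}\label{l:AB}
Each of {\upshape(A)} and {\upshape(B)} is equivalent to $\alpha\in\KK$.
\end{lemma}

\begin{proof}
If $\alpha\in\KK$, then each $x_n$ and $y_n$ with $n\ge1$ is at most $\frac1{1+t_k}\le\frac1{1+\alpha}$ for some~$k$.
If $\alpha\notin\KK$, then (A) fails at time~$m$.

For (B), apply Lemma~\ref{l:step} to the map~$T_g$, starting from the same $t_0$-pair.
Now case~(iii) never occurs.
The smallest value taken by the two $T_g$-orbits at the times $n_{k-1}<n\le n_k$ is $t_k-1$, so (B) says that $t_k\ge\alpha$ for all $k\ge1$.
\end{proof}

\begin{lemma}\label{l:C}
Condition {\upshape(C)} is equivalent to $\alpha\in\KK$.
In particular, $\KK$ has measure zero.
\end{lemma}

\begin{proof}
Both conditions hold for $\alpha=g$, so let $\alpha>g$ and $z_n=T_1^n(\alpha)$.
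Call a time $n\ge2$ \emph{bad} if (C) fails at~$n$.
Note that $P_n=0$ if $z_n\le1-\alpha$ or $z_{n-1}\ge\alpha$, and $P_n=P_{n-1}+1$ otherwise.
Say that $n$ \emph{marks}~$t$ if $z_n\in\{1-t,\frac1t-1\}$ and $P_n$ is even.
Then the time $1$ marks~$\alpha$.

Suppose that $n$ marks some $t\ge\alpha$, and let $u=u(t)$, $s=H(t)$.
By~\eqref{e:cong}, we have $z_{n+1}\in\{u,1-u\}$.
Since $z_n\le\frac1t-1<\alpha$,
\begin{equation}\label{e:odd}
P_{n+1}\text{ is odd whenever } z_{n+1}>1-\alpha .
\end{equation}
If $s<\alpha$, then $u\in(1-\alpha,\frac\alpha{1+\alpha})$ and $1-u\in(\frac1{1+\alpha},\alpha)$, so $n+1$ is bad.
If $s\ge\alpha$, then the Gauss orbit continues as follows:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l}
\text{position of }z_{n+1} & z_{n+1},\ \dots,\ z_{n'}\\ \hline
{[0,g^2]} & 1-s\\
{(g^2,\frac12]} & \frac s{1+s},\ \ \frac1s-1\\
{(\frac12,g)} & \frac1{1+s},\ \ s,\ \ \frac1s-1\\
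{[g,1)} & s,\ \ \frac1s-1
\end{array}
\]
In rows 1, 3 and~4 we have $P_{n'}=0$, because $s\ge\alpha$.
In row~2, $P_{n+1}$ is odd by~\eqref{e:odd}, so $P_{n'}$ is even.
Thus $n'$ marks~$s$.
It is not bad, since $P_{n'}$ is even and $z_{n'}\le\frac1{1+s}\le\frac1{1+\alpha}$.
The other entries of the table lie in $[\frac\alpha{1+\alpha},\frac1{1+\alpha}]\cup[\alpha,1]$, so their times are not bad either.
By induction, a bad time exists if and only if some $t_k$ is less than~$\alpha$.

For the last assertion, (C) shows that no point of $\KK\setminus\{g\}$ has a dense Gauss orbit.
\end{proof}

It remains to compare $\KK$ with~$\EE$.
Call $(M,N)$ \emph{exact} for~$\alpha$ if both relations of Definition~\ref{d:matching} hold at~$\alpha$.
An open interval on which one pair is exact lies in a matching interval, namely the union of all open intervals that contain it and satisfy the two conditions for this pair.

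\begin{lemma}\label{l:unique}
For almost every point of a matching interval, the exponents of the interval are the only exact pair.
\end{lemma}

\begin{proof}
It suffices to show that a transcendental $\alpha$ has at most one exact pair.
Two exact pairs with the same difference coincide, since merged orbits stay together.
If the differences are distinct, then the orbit of $\alpha-1$ contains a periodic point.
This point is transcendental.
But it is fixed by a M\"obius map with integer coefficients whose derivative there has modulus greater than~$1$, which is impossible.
\end{proof}

\begin{proposition}\label{p:match}
Every $\alpha\in[g,1]\setminus\KK$ has a neighbourhood on which $\kappa$ and $m$ are constant, and throughout which one of the pairs $(m+2,m+2)$, $(m+1,m+3)$ is exact.
\end{proposition}

\begin{proof}
We have $g<\alpha<1$.
Moreover $\alpha<t_k<1$ for $1\le k<\kappa$, since after a return to $\alpha$ or a visit to~$1$ the orbit could not drop below $\alpha$ for the first time.
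By the continuity of~$H$ and by~\eqref{e:exp}, $\kappa$ and $m$ are constant near~$\alpha$.

The same strict inequalities and Lemma~\ref{l:step} give
\begin{equation}\label{e:inside}
x_n,\,y_n\notin\{0,\alpha-1\}\qquad\text{for }1\le n\le m,
\end{equation}
and $x_0,y_0\ne0$.
The map $(\beta,x)\mapsto T_\beta(x)$ is continuous wherever $x\ne0$ and $T_\beta(x)\ne\beta-1$.
So $x_m$ and $y_m$, as functions of the parameter, are continuous at~$\alpha$.
Hence the value $1-u>\frac12$ in~\eqref{e:m} belongs to the same orbit for all nearby parameters.
As $y_n=T_\alpha^{n+1}(\alpha)$, Lemma~\ref{l:step}~(iii) shows that $(m+2,m+2)$ is exact if $x_m=1-u$, and that $(m+1,m+3)$ is exact if $y_m=1-u$.
\end{proof}

\begin{proposition}\label{p:nomatch}
No matching interval meets~$\KK$.
\end{proposition}

Call a point of $\KK$ \emph{regular} if its $H$-orbit stays in $(g,1)$, so that \eqref{e:exp} applies along the whole orbit.
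The other points of $\KK$ are $g$ and those whose orbit reaches~$1$.
The following lemma lets us disregard them.

\begin{lemma}\label{l:regular}
Every non-regular $\alpha\in\KK\setminus\{1\}$ is a limit from the right of regular points.
\end{lemma}

\begin{proof}
The map $H$ has fixed points $p<1$ arbitrarily close to~$1$, because it takes both values $g$ and $1$ on each interval $[1-\frac1n,1-\frac1{n+1}]$, $n\ge3$.

Suppose that $t_j=1$, with $j$ minimal.
Then $\alpha$ is not periodic, so $t_1,\dots,t_j>\alpha$.
For small $\varepsilon>0$, the maps $H,\dots,H^j$ are therefore continuous and greater than $\alpha+\varepsilon$ on $[\alpha,\alpha+\varepsilon]$.
As $H^j$ is not constant there and $H^j(\alpha)=1$, it sends some $\beta\in(\alpha,\alpha+\varepsilon]$ to a fixed point $p<1$.
This $\beta$ is a regular point of~$\KK$.

There remains $\alpha=g$.
On $[g,\frac23]$ we have $H(t)=\frac1{1-t}-2$, an increasing expanding branch onto $[g,1]$.
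The successive preimages of~$1$ under this branch decrease to~$g$ and lie in~$\KK$, and the previous case applies to them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nomatch}]
Suppose that a matching interval, with exponents $M,N$, meets~$\KK$.
By Lemma~\ref{l:regular}, it contains a regular point~$\alpha$.
Almost every $\beta$ near~$\alpha$ lies outside~$\KK$ and satisfies, by Lemma~\ref{l:unique} and Proposition~\ref{p:match},
\[
n_{\kappa(\beta)-1}(\beta)+1=m,\qquad\text{with the fixed integer } m=\tfrac{M+N}2-2 .
\]
In particular $\kappa(\beta)\le m$.
By~\eqref{e:exp}, the integers $n_0<n_1<\dots<n_{m-1}$ do not depend on the parameter near~$\alpha$.
So $\kappa(\beta)$ has the same value~$k$ for almost all these~$\beta$.
By continuity, $H^k(\beta)\le\beta$ on a neighbourhood of~$\alpha$, whereas $H^k(\alpha)\ge\alpha$.
Thus $H^k(\beta)-\beta$ has a local maximum at~$\alpha$, and $(H^k)'(\alpha)=1$.
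This contradicts~\eqref{e:exp}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:char} and~\ref{t:H}]
Propositions~\ref{p:match} and~\ref{p:nomatch} give $\EE\cap[g,1]=\KK$.
Lemmas~\ref{l:AB} and~\ref{l:C} translate this into (A), (B) and~(C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ae}]
We first repeat the computation for the range treated in~\cite{TI}.
For $\frac12<\alpha<2-\sqrt2$, the map $T_\alpha$ acts by
\[
\alpha-1\mapsto\tfrac{1-2\alpha}{1-\alpha},\qquad \alpha\mapsto\tfrac{1-2\alpha}{\alpha},
\]
and for $2-\sqrt2<\alpha<g$, $\alpha\ne\frac35$, it acts by
\[
\alpha-1\mapsto\tfrac{2-3\alpha}{1-\alpha}\mapsto\tfrac{5\alpha-3}{2-3\alpha},\qquad
\alpha\mapsto\tfrac{1-2\alpha}{\alpha}\mapsto\tfrac{5\alpha-3}{2\alpha-1}.
\]
All these images lie in $(\alpha-1,\alpha)$, and in each case the reciprocals of the two final points differ by~$1$.
So $(2,2)$, respectively $(3,3)$, is exact.
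Together with Lemma~\ref{l:C} and Proposition~\ref{p:match}, this gives an open set~$U$ of full measure in $[\frac12,1]$ carrying a locally constant exact pair $(M,N)$ with $M-N\in\{0,-2\}$.

For $\alpha\in U$, the points $T_\alpha^n(\alpha-1)$, $1\le n<M$, and $T_\alpha^n(\alpha)$, $1\le n<N$, are all different from $\alpha-1$.
Indeed, for $\alpha>g$ they are the points in~\eqref{e:inside} and the positive numbers $y_0$ and $\frac u{1-u}$.
Now $T_{1-\alpha}(-x)\equiv-T_\alpha(x)\pmod1$, with equality unless $T_\alpha(x)=\alpha-1$.
Hence $(N,M)$ is exact for $1-\alpha$.

The set $U\cup(1-U)$, which has full measure, is thus covered by matching intervals.
A matching interval that meets $[\frac12,1]$ meets $U$ in a set of positive measure, so its index is $0$ or $-2$ by Lemma~\ref{l:unique}.
In the same way, one that meets $[0,\frac12]$ has index $0$ or~$2$.
\end{proof}

\section{Isolated points of $\EE$}\label{s:isolated}
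The third question in \cite[Section~4]{CLS} asks for a description of the isolated points of~$\EE$, and whether there are infinite chains of adjacent matching intervals.
Both are settled by period doubling for~$H$, in the same way as for Nakada's family in \cite{CT,BCIT}.
By Lemma~\ref{l:unique} and Propositions~\ref{p:match} and~\ref{p:nomatch}, the matching intervals in $(g,1)$ are the components of $(g,1)\setminus\KK$, and $\kappa$ is constant on each of them.

\begin{proposition}\label{p:isolated}
For $\alpha\in\EE\cap(g,1)$, the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\alpha$ is isolated in~$\EE$;
\item $\alpha$ is the left endpoint of a matching interval;
\item $H^k(\alpha)=\alpha$ and $(H^k)'(\alpha)<0$ for some $k\ge1$.
\end{enumerate}
Every matching interval in $(g,1)$ starts an infinite chain of adjacent matching intervals running to the left.
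\end{proposition}

\begin{proof}
Clearly (i) implies~(ii).
Assume (ii), and let $k$ be the value of $\kappa$ on the interval.
Then $\alpha$ is regular by Lemma~\ref{l:regular}, and $H^k(\beta)<\beta$ just to the right of~$\alpha$, while $H^k(\alpha)\ge\alpha$.
So $H^k(\alpha)=\alpha$ and $(H^k)'(\alpha)\le1$, and \eqref{e:exp} yields~(iii).

Assume (iii).
Then $(H^k)'(\alpha)<-1$ and $(H^{2k})'(\alpha)>1$.
Hence $H^k(\beta)<\beta$ just to the right of~$\alpha$ and $H^{2k}(\beta)<\beta$ just to the left, which proves~(i).

Finally, the left endpoint of a matching interval in $(g,1)$ is not~$g$, by Lemma~\ref{l:regular}.
It is therefore isolated, and so it is the right endpoint of another such interval.
\end{proof}

\section{Remarks and open questions}
\begin{enumerate}
\item The rational bifurcation parameters $1-\frac1n$, $n\ge3$, found in~\cite{CLS} are visible at once from Theorem~\ref{t:H}: the map $H$ sends them to its fixed point~$1$.
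\item The results on the Hausdorff dimension of~$\EE$ in \cite[Section~3]{CLS} are deduced there from Theorem~\ref{t:char}. We have not changed that deduction and do not repeat it.
\item The bifurcation set of Nakada's family is homeomorphic to a set of unimodal kneading invariants~\cite{BCIT}. Does Theorem~\ref{t:H} lead to a similar dictionary for~$\EE$, and to a description of its local dimension?
\end{enumerate}

\end{document}
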